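\documentclass{article}

\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\newcommand{\R}{{\mathbb R}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\HH}{{\mathcal H}}
\newcommand{\MM}{{\mathcal M}}
\newcommand{\RR}{{\mathcal R}}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\dist}{dist}

\title{On the sharp range for multilinear determinant functionals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Gressman showed that a measure on a Hilbert space satisfies Oberlin's curvature condition with exponent $\alpha$ exactly when the $(k+1)$-linear functional with kernel $\det^{-\gamma}$ is bounded on the natural Lebesgue spaces for $0<\gamma<\alpha$. This paper enlarges that range for every $k\ge2$ and every $\alpha\neq1$. The new upper limit for $\gamma$ is optimal for all $\alpha$ when $k=2$, and for all $k$ when $\alpha\ge\frac12$. For $\alpha\le1$ it equals $\min\{2\alpha,1\}$, and the proof rests on the two-ends Furstenberg theorem of Wang and Wu. In the remaining cases, the natural candidate $\min\{k\alpha,1\}$ is shown to be false in general.
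\end{abstract}

\section{Introduction}
Let $\HH$ be a real separable Hilbert space, let $k\ge2$, and write $\det(y_0,\dots,y_k)$ for the norm of $(y_1-y_0)\wedge\dots\wedge(y_k-y_0)$. A $\sigma$-finite Borel measure $\mu$ on $\HH$ is $k$-admissible if it gives no mass to any affine subspace of dimension $k-1$. This paper asks how large $\gamma$ may be in the inequality
\begin{equation}\label{multi}
\int\cdots\int\prod_{i=0}^k|f_i(y_i)|\,\frac{d\mu(y_0)\cdots d\mu(y_k)}{\det(y_0,\dots,y_k)^\gamma}\le C\prod_{i=0}^k\|f_i\|_{L^{p_i}(\mu)}
\end{equation}
when the only information about $\mu$ is a curvature condition.

For Lebesgue measure, such inequalities were studied by Drury \cite{drury} and Christ \cite{christ84} in connection with the $k$-plane transform; see also Chen \cite{chen}. For measures on curves they arise in Fourier restriction \cite{christ85}. The curvature condition in question comes from work of D.~Oberlin \cite{oberlin} and of Bak, Oberlin, and Seeger \cite{bos}. The $k$-content $|B|_k$ of an ellipsoid $B\subset\HH$ is the supremum of the products of $k$ of its semi-axes, and $\mu$ is $k$-curved with exponent $\alpha>0$ if
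\begin{equation}\label{curved}
\mu(B)\le C_\alpha|B|_k^\alpha\quad\text{for all ellipsoids }B.
\end{equation}
Gressman \cite{G} proved that \eqref{curved} is equivalent to the validity of \eqref{multi} for all $0<\gamma<\alpha$ and all exponents with
\begin{equation}\label{scaling}
\sum_{i=0}^k\frac1{p_i'}=\frac\gamma\alpha
\end{equation}
and $1/p_i'<\gamma/(k\alpha)$. This appears to be the best range previously known for general $k$-curved measures.

To describe the new range, put $m:=\lceil k\alpha\rceil-1$ when $\alpha>1$, and define
\[
\Gamma:=\begin{cases}\min\{2\alpha,1\},&\alpha\le1,\\[2pt]
\min\left\{m-k+2,\ \dfrac{(m-k+1)\alpha}{m-(k-1)\alpha}\right\},&\alpha>1,\end{cases}
\]
\[
\Gamma_0:=\begin{cases}\alpha,&\alpha\le1,\ k=2,\\ \min\{2\alpha,1\},&\alpha\le1,\ k\ge3,\\ k\alpha-k+1,&\alpha>1.\end{cases}
\]
Then $\alpha\le\Gamma_0\le\Gamma\le k\alpha$. Set $\vartheta:=0$ if $\gamma\le\Gamma_0$, and $\vartheta:=\frac{\Gamma}{k+1}\cdot\frac{\gamma-\Gamma_0}{\Gamma-\Gamma_0}$ if $\Gamma_0<\gamma<\Gamma$.

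\begin{theorem}\label{main}
Let $k\ge2$ and $\alpha>0$. For a $k$-admissible measure $\mu$, the following are equivalent:
\begin{enumerate}
\item $\mu$ is $k$-curved with exponent $\alpha$.
\item For every $\gamma\in(0,\Gamma)$, the inequality \eqref{multi} holds for the exponents $p_0=\dots=p_k$ determined by \eqref{scaling}.
\item For every $\gamma\in(0,\Gamma)$, the inequality \eqref{multi} holds for all exponents satisfying \eqref{scaling} and $1/p_i'<(\gamma-\vartheta)/(k\alpha)$, $i=0,\dots,k$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{sharp}
In each of the following cases there is a finite measure on a Euclidean space, $k$-curved with exponent $\alpha$, for which \eqref{multi} fails for all exponents satisfying \eqref{scaling}:
\begin{enumerate}
\item $\alpha\le1$ and $\gamma\ge\min\{k\alpha,1\}$.
\item $\alpha>1$ and $\gamma>\Gamma$.
\item $k=9$, $\alpha<\frac1{10}$, and $\gamma\ge\frac45$.
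\end{enumerate}
In particular, $\Gamma$ cannot be increased if $k=2$ or $\alpha\ge\frac12$.
\end{theorem}

Sections \ref{small} and \ref{large} contain the sublevel set estimates for $\alpha\le1$ and $\alpha>1$. Theorem \ref{main} is deduced from them in section \ref{equiv}, and theorem \ref{sharp} is proved in section \ref{examples}. Three comments are in order first.
\begin{enumerate}
\item The range $\gamma<\alpha$ is described as sharp in \cite{G}, on the basis of Christ's results for Lebesgue measure. This is correct for $\alpha=1$, but $\Gamma>\alpha$ for every other $\alpha$. For $\gamma\le\Gamma_0$, condition 3 retains the whole range of exponents $p_i$ from \cite{G}.
\item The one deep ingredient for $\alpha\le1$ is the theorem of Wang and Wu \cite{ww}, which builds on \cite{os,rw,dw}. The closest earlier application of it is the incidence theorem of Demeter and O'Regan \cite{do} for sets that do not concentrate in rectangles, and lemma \ref{linear} is a variant of that theorem. Both results assume that the lines through each point do not concentrate. The main tasks here are to dispense with this assumption and to obtain estimates with no dependence on scale or on $\HH$.
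\item The problem is not completely solved. For $k\ge3$ and $\alpha<\frac12$, the optimal limit lies between $2\alpha$ and $\min\{k\alpha,1\}$ and is not determined here. The third case of theorem \ref{sharp} shows that it is strictly smaller than the upper bound when $k=9$ and $\frac4{45}<\alpha<\frac1{10}$. No claim is made about the endpoint $\gamma=\Gamma$ for $\alpha>1$, or about the optimality of the range of $p_i$.
\end{enumerate}

\section{The sublevel set estimate for $\alpha\le1$}\label{small}
Implicit constants may depend on the exponents involved, but not on $\HH$ or on the scales. The total mass of $\mu$ is written $\|\mu\|$. Put
\[
[y_1,\dots,y_n]:=\|y_1\wedge\dots\wedge y_n\|,\qquad v_n(S):=\sup_{y_1,\dots,y_n\in S}[y_1,\dots,y_n].
\]
A \emph{box} with sides $\ell_1,\dots,\ell_n$ is a set $\{z:\dist(z,V_{j-1})\le\ell_j,\ j=1,\dots,n\}$, where $V_0\subset\dots\subset V_{n-1}$ are subspaces with $\dim V_j=j$. Expanding the wedge product shows that a box has $v_n\lesssim\ell_1\cdots\ell_n$. Conversely, if $0<v_n(S)<\infty$, choose $n$ points of $S$ in turn, each nearly as far as possible from the span of its predecessors. This shows that $S$ lies in a box with $\ell_1\ge\dots\ge\ell_n$ and $\ell_1\cdots\ell_n\lesssim v_n(S)$. A tuple is \emph{greedily ordered} if each $y_j$ is at least as far from the span of its predecessors as every later entry is.

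Let $\MM_n(\alpha)$ be the class of Borel measures with $\|\mu\|\le1$ and $\mu(S)\le v_n(S)^\alpha$ for all Borel sets $S$. The goal of this section is the following.

\begin{theorem}\label{centered}
Let $n\ge3$, $0<\alpha\le1$, and $0<\gamma<\min\{2\alpha,1\}$. Then $\mu^n\{[y_1,\dots,y_n]\le\delta\}\lesssim\delta^\gamma$ for all $\mu\in\MM_n(\alpha)$ and $\delta>0$.
\end{theorem}

The first lemma, a short form of the induction in \cite{G}, reduces this to $n=3$. It also recovers the exponent $\alpha$ obtained there.

\begin{lemma}\label{reduce}
Let $A_n(\delta)$ be the supremum of $\mu^n\{[y_1,\dots,y_n]\le\delta\}$ over all $\HH$ and all $\mu\in\MM_n(\alpha)$. Then $A_n(\delta)\le nA_{n-1}((n+1)\delta)$, and hence $A_n(\delta)\lesssim\delta^\alpha$.
\end{lemma}
\begin{proof}
At the cost of a factor $n$, assume that $y_n\ne0$ is the longest vector, and fix it. Let $P$ be the projection onto $y_n^\perp$. Expanding the wedge product gives
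\[
v_n\{y:|y|\le|y_n|,\ Py\in S\}\le(n+1)|y_n|\,v_{n-1}(S).
\]
So if $\lambda^{n-1}=(n+1)|y_n|$, the image under $\lambda P$ of the restriction of $\mu$ to $\{|y|\le|y_n|\}$ belongs to $\MM_{n-1}(\alpha)$. Moreover $[\lambda Py_1,\dots,\lambda Py_{n-1}]=(n+1)[y_1,\dots,y_n]$. Finally, $A_1(\delta)\le\delta^\alpha$.
\end{proof}

Since $\MM_n(\alpha)\subset\MM_n(\frac12)$ for $\alpha\ge\frac12$, it will be assumed for the rest of this section that $n=3$ and $\alpha\le\frac12$. The external input is \cite[Theorem 1.5]{ww}, stated here after point-line duality. Lines are identified with their slope-intercept coordinates.

\begin{theorem}[Wang and Wu]\label{wwthm}
Fix $t\in(0,1]$, $\tau,\ep\in(0,1)$, and $C_0\ge1$, and let $0<\rho\le1$. Let $P$ be a $\rho$-separated subset of $[0,1]^2$ with at most $C_0(u/\rho)^t$ points in any disc of radius $u\ge\rho$. Let $\mathcal L$ be a $\rho$-separated set of lines with slopes bounded by $C_0$. Suppose that each $x\in P$ is assigned between $M$ and $2M$ lines of $\mathcal L$ passing within $C_0\rho$ of $x$, and that at most $\min\{\kappa(u/\rho)^t,C_0u^\tau M\}$ of these have slopes in any interval of length $u\ge\rho$. Then
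\[
\#\mathcal L\gtrsim\rho^{\ep}\kappa^{-1/2}\rho^{t/2}M^{3/2}\,\#P,
\]
with a constant depending only on $t,\tau,\ep,C_0$.
\end{theorem}

For dyadic $a>0$ and $\sigma\le\frac14$, and each direction $\theta\in\pi\sigma\mathbb Z$ modulo $\pi$, tile the plane by the standard grid of $a\times\sigma a$ rectangles with long side in direction $\theta$. These rectangles will be called $(a,\sigma)$-tiles, and $CR$ denotes the concentric dilate of a tile $R$.

The next lemma is essentially \cite[Theorem 1.5]{do}; see also \cite{owy}. A proof is included because here the measure is controlled only on rectangles parallel to the tiles.

\begin{lemma}\label{linear}
Let $\nu$ be a finite measure on $\R^2$, let $\kappa\ge1$, and for each $(a,\sigma)$-tile $R$ let $Y(R)\subset CR$ be measurable. Assume the following.
\begin{enumerate}
\item[(a)] If $x\in Y(R)$ and $p\ge q\ge\sigma\max\{a,p\}$, then the $p\times q$ rectangle centered at $x$ and parallel to $R$ has measure $\lesssim(pq)^\alpha$.
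\item[(b)] For every $x$ and $w\ge1$, at most $\kappa w^{2\alpha}$ tiles $R$ with $x\in Y(R)$ have directions in any given arc of length $w\sigma$.
\end{enumerate}
Then $\sum_R\nu(Y(R))^3\lesssim\sigma^{-\ep}\kappa(\sigma a^2)^{2\alpha}\|\nu\|$ for every $\ep>0$.
\end{lemma}
\begin{proof}
It will first be shown that every finite family $\RR$ of tiles satisfies
\begin{equation}\label{weak}
\sum_{R\in\RR}\nu(Y(R))\lesssim\sigma^{-3\ep}\big(\kappa(\sigma a^2)^{2\alpha}\|\nu\|\big)^{1/3}(\#\RR)^{2/3}.
\end{equation}
For each $x$, choose a dyadic arc $J=J(x)$ of length between $\pi\sigma$ and $\pi/4$ which maximizes
\[
|J|^{-\ep}\,\#\{R\in\RR:x\in Y(R),\ R\text{ has direction in }J\},
\]
and let $M(x)$ be the cardinality appearing here. The left side of \eqref{weak} is $\lesssim\sigma^{-\ep}\int M(x)\,d\nu$. At the cost of a factor $O(\log^2(1/\sigma))$, consider only those $x$ with $|J(x)|=\pi w$ and $M\le M(x)<2M$, for fixed $w$ and $M$.

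For each dyadic arc $J$ of length $\pi w$, tile the plane by $a\times wa$ rectangles $U$ with direction in $J$. Let $E_U$ consist of the points $x\in U$ under consideration with $J(x)=J$. Let $\RR_U$ consist of the $R\in\RR$ with direction in $J$ such that $CR$ meets $U$. The sets $E_U$ are disjoint, and each tile belongs to $O(1)$ of the families $\RR_U$.

Map $U$ affinely onto $[0,1]^2$ and put $\rho:=\sigma/w$. Up to bounded multiplicity, the axes of the tiles in $\RR_U$ become $\rho$-separated lines of bounded slope. By (a), a disc of radius $u\in[\rho,1]$ meeting $E_U$ now has measure $\lesssim Ku^{2\alpha}$, where $K:=(wa^2)^\alpha$. Let $P\subset E_U$ be maximal subject to having at most $(u/\rho)^{2\alpha}$ points in every dyadic square of side $u\in[\rho,1]$. By maximality, $E_U$ is covered by disjoint dyadic squares which contain at least half of their permitted number of points. Hence $\nu(E_U)\lesssim K\rho^{2\alpha}\#P$.

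Theorem \ref{wwthm}, with $t=2\alpha$ and $\tau=\ep$, applies to a $\rho$-separated subset of $P$ of comparable size. Its two conditions on slopes follow from (b) and from the choice of $J(x)$. Since $K^2\rho^{2\alpha}=(\sigma a^2)^{2\alpha}$, the conclusion rearranges to
\[
M\nu(E_U)\lesssim\sigma^{-\ep}\big(\kappa(\sigma a^2)^{2\alpha}\nu(E_U)\big)^{1/3}(\#\RR_U)^{2/3}.
\]
Summing over $U$ by H\"older's inequality gives \eqref{weak}.

By (a), $\nu(Y(R))\lesssim(\sigma a^2)^\alpha$. Each point lies in $O(1/\sigma)$ of the sets $Y(R)$, so the tiles with $\nu(Y(R))\le\sigma(\sigma a^2)^\alpha$ contribute $\lesssim(\sigma a^2)^{2\alpha}\|\nu\|$ to the sum of cubes. The other tiles fall into $O(\log(1/\sigma))$ families on which $\nu(Y(R))$ is constant within a factor of two. Applying \eqref{weak} to each family and renaming $\ep$ finishes the proof.
\end{proof}

The following proposition removes hypothesis (b). If many tiles through a point have nearly the same direction, then there are many triangles of somewhat larger area, and these are accounted for by the first term in \eqref{tri}.

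\begin{proposition}\label{planar}
Let $\nu_0,\nu_1,\nu_2$ be finite measures on a fixed disc in $\R^2$, with product $\nu$. Let $\eta$ be dyadic, and let $\Omega$ be a Borel set of triples in the disc with $\eta/2<\det(x_0,x_1,x_2)\le\eta$. Suppose that for every triple in $\Omega$, all $i\ne j$, and all $p\ge q\ge\eta$,
\begin{equation}\label{aligned}
\nu_i\{z:|z-x_i|\le p,\ \dist(z,\text{the line }x_ix_j)\le q\}\le K_i(pq)^\alpha.
\end{equation}
Then for all $L\ge1$ and $\ep>0$,
\begin{equation}\label{tri}
\nu(\Omega)\lesssim\eta^{-\ep}\left(\frac1L\int\min\Big\{1,\frac\eta{\det}\Big\}^{2\alpha}d\nu+L\eta^{2\alpha}\prod_{i=0}^2(K_i^2\|\nu_i\|)^{1/3}\right).
\end{equation}
\end{proposition}
\begin{proof}
By homogeneity take $K_i=1$. Then $\|\nu_i\|\lesssim1$ unless $\Omega$ is empty. Powers of $\log(2+1/\eta)$ may be ignored. So it may be assumed that the shortest side of every triangle is $x_0x_1$, with length in $(r/2,r]$, and that the longest side has length in $(d/2,d]$. Here $r\le d$ are fixed dyadic numbers with $\eta\lesssim r$. The two sides ending at $x_2$ have length at least $d/4$.

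Split $\Omega$ according to the dyadic squares $Q_i$ of side $d/32$ containing the $x_i$. Each square occurs in $O(1)$ triples $(Q_0,Q_1,Q_2)$. By H\"older's inequality it suffices to treat one such triple, with $\nu_i$ restricted to $Q_i$. Note that $\dist(Q_1,Q_2)\ge d/8$.

Put $\lambda_1(x_0,x_2):=\nu_1\{z:(x_0,z,x_2)\in\Omega\}$. Discard the triples for which
\[
\lambda_1(x_0,x_2)\le\eta^{2\alpha}\|\nu_1\|\quad\text{or}\quad L\lambda_1(x_0,x_2)<\int\min\Big\{1,\frac\eta{\det(x_0,z,x_2)}\Big\}^{2\alpha}d\nu_1(z).
\]
By Fubini's theorem, their measure is bounded by the right side of \eqref{tri}. Do the same with the indices $0$ and $1$ exchanged. What remains splits into logarithmically many sets $\Omega'$, on each of which $\lambda_1(x_0,x_2)\in[\lambda_1,2\lambda_1)$ and $\lambda_0(x_1,x_2)\in[\lambda_0,2\lambda_0)$ for constants $\lambda_0,\lambda_1$. Every triple in $\Omega'$ satisfies
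\begin{equation}\label{thin}
\nu_1\{z:\det(x_0,z,x_2)\le w\eta\}\le2Lw^{2\alpha}\lambda_1\qquad(w\ge1),
\end{equation}
as well as the same inequality with $0$ and $1$ exchanged.

Let $\sigma:=\eta/(8rd)$. The three sides of any triangle in $\Omega$ are parallel to within $O(\sigma)$. Assign to each triple in $\Omega'$ the direction in $\pi\sigma\mathbb Z$ nearest to that of $x_0x_2$. In this direction, assign to it the $(r,\sigma)$-tile $S$ containing $x_0$ and the $(d,\sigma)$-tile $T\supset S$. Let $Y_0(S)$, $Y_1(S)\subset CS$ and $Y_2(T)\subset CT$ be the sets of vertices $x_0$, $x_1$, and $x_2$ of the triples so assigned. These sets are analytic, hence measurable. Let $n(T)$ be the number of tiles $S\subset T$ to which some triple is assigned. By H\"older's inequality,
\begin{equation}\label{holder}
\nu(\Omega')^3\le\sum_S\nu_0(Y_0(S))^3\sum_S\nu_1(Y_1(S))^3\sum_Tn(T)\nu_2(Y_2(T))^3.
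\end{equation}
Since $\sigma r\gtrsim\eta$, hypothesis (a) of lemma \ref{linear} follows from \eqref{aligned} for all three sums. It remains to check (b).

Fix $x$, and consider the tiles $S$ with $x\in Y_0(S)$ and direction in an arc of length $w\sigma$. For each of them choose a triple $(x,x_1,x_2)\in\Omega'$ assigned to it, and let $Z_S:=\{z:(x,z,x_2)\in\Omega\}$. Then $\nu_1(Z_S)\ge\lambda_1$. For $z\in Z_S$, the vector $z-x$ has length about $r$ and is parallel to $S$ within $O(\sigma)$. The sets $Z_S$ therefore have bounded overlap. Moreover, for any one of the chosen triples, they all lie in $\{z:\det(x,z,x_2)\lesssim w\eta\}$. By \eqref{thin} there are $O(Lw^{2\alpha})$ such tiles. The same argument applies to $Y_1$, and lemma \ref{linear} bounds the first two sums in \eqref{holder} by $C\eta^{-\ep}L(\sigma r^2)^{2\alpha}\|\nu_i\|$, $i=0,1$.

In the third sum, restrict to $n\le n(T)<2n$. There are logarithmically many dyadic values of $n$. Each of the $n(T)$ tiles $S\subset T$ satisfies $\nu_1(CS)\ge\lambda_1$, and the sets $CS$ have bounded overlap. Thus $Z_T:=CT\cap Q_1$ has $\nu_1(Z_T)\gtrsim n\lambda_1$. Fix $x\in Q_2$, and consider the tiles $T$ with $x\in Y_2(T)$ and direction in an arc of length $w\sigma$. Since $Q_1$ is at distance about $d$ from $x$, the sets $Z_T$ have bounded overlap. For a triple $(x_0,x_1,x)\in\Omega'$ assigned to any one of these tiles, they all lie in $\{z:\det(x_0,z,x)\lesssim w\eta d/r\}$. By \eqref{thin}, (b) holds with $\kappa=CL(d/r)^{2\alpha}/n$, and this number is at least $1$ if any such tile exists. The factor $n$ cancels, so the third sum is $\lesssim\eta^{-\ep}L(\sigma d^3/r)^{2\alpha}\|\nu_2\|$.

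Since $(\sigma r^2)^2\,\sigma d^3/r=(\eta/8)^3$, the proposition follows from \eqref{holder}.
\end{proof}

To pass from the plane to $\HH$, random projections will be used. A \emph{Gaussian map} $G:\HH\to\R^d$ is $Gy=\sum_j\langle y,e_j\rangle\xi_j$, where $(e_j)$ is an orthonormal basis and the $\xi_j$ are independent standard Gaussian vectors. By Fubini's theorem, almost every $G$ is defined almost everywhere with respect to any given finite measure. Write $F_\mu(\delta):=\mu^3\{[y_0,y_1,y_2]\le\delta\}$.

\begin{proposition}\label{bounded}
If $\mu\in\MM_3(\alpha)$ is supported in the unit ball, then $F_\mu(\delta)\lesssim\delta^{2\alpha-\ep}\|\mu\|$ for all $\delta>0$ and $0<\ep<\alpha$.
\end{proposition}
\begin{proof}
Abbreviate $[y]=[y_0,y_1,y_2]$. It suffices to show, for $\delta\le\frac12$ and small $\ep$, that
\begin{equation}\label{boot}
F_\mu(\delta)\lesssim\delta^{\ep/2}\int\min\Big\{1,\frac\delta{[y]}\Big\}^{2\alpha-\ep}d\mu^3+\delta^{2\alpha-2\ep}\|\mu\|.
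\end{equation}
Indeed, fix $\delta_1>0$ and let $X<\infty$ be the supremum of $F_\mu(\delta)/(\delta^{2\alpha-2\ep}\|\mu\|)$ over $\delta\ge\delta_1$. For such $\delta$, dyadic summation bounds the integral in \eqref{boot} by $CX\delta^{2\alpha-2\ep}\|\mu\|$. Use \eqref{boot} when $\delta$ is below a small constant depending on $\ep$, and $F_\mu\le\|\mu\|$ otherwise. This gives $X\le X/2+C$, with $C$ independent of $\delta_1$.

If $\|\mu\|\le\delta^\alpha$, then \eqref{boot} is trivial. Otherwise lemma \ref{reduce} gives $F_\mu(\delta^3)\lesssim\delta^{2\alpha}\|\mu\|$, so only the triples with $\delta^3<[y]\le\delta$ need be counted. These have $|y_i|>\delta^3$. At a logarithmic cost, fix dyadic numbers $b_i\le1$ and assume $b_i/2<|y_i|\le b_i$. Let $\mu_i$ be the restriction of $\mu$ to this shell.

Let $G=(g_1,g_2,g_3)$ be a Gaussian map into $\R^3$. For a large absolute constant $C_0$, put
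\[
\HH_G:=\{y:|Gy|\le C_0|y|,\ |g_3(y)|\ge|y|/C_0\},\qquad\phi(y):=\frac{(g_1(y),g_2(y))}{g_3(y)}.
\]
Let $\nu_i$ be the image under $\phi$ of the restriction of $\mu_i$ to $\HH_G$. It is supported in a fixed disc. If $y_0,y_1,y_2\in\HH_G$ and $x_i=\phi(y_i)$, then
\begin{equation}\label{detG}
\det(x_0,x_1,x_2)\approx\frac{Z\,[y]}{b_0b_1b_2},\qquad Z:=\frac{[Gy_0,Gy_1,Gy_2]}{[y]}.
\end{equation}
For each fixed triple, $Z$ is distributed as the modulus of a $3\times3$ Gaussian determinant. In particular $\E Z^{-\gamma}<\infty$ for $\gamma<1$.

Next consider \eqref{aligned} for a fixed triple. If $z\in\HH_G$ lies in the $i$th shell and $\phi(z)$ belongs to the set in \eqref{aligned}, then
\[
\dist(Gz,\R Gy_i)\le C_0b_ip,\qquad\dist(Gz,\R Gy_i+\R Gy_j)\le C_0b_iq.
\]
Let $s_1$ and $s_2$ be the distances from $z$ to $\R y_i$ and to $\R y_i+\R y_j$, and let $s_0^2:=s_1^2-s_2^2$. By Gram--Schmidt and rotation invariance, the two displayed distances are distributed as $|(s_0N_0+s_2N_1,\,s_2N_2)|$ and $s_2|N_2|$, where $N_0,N_1,N_2$ are independent and have bounded densities. So the two inequalities hold together with probability $\lesssim\min\{1,b_ip/s_1\}\min\{1,b_iq/s_2\}$. The set where $|z|\le b_i$, $s_1\le2^lb_ip$, and $s_2\le2^{l'}b_iq$ is a box. Hence, counting only those $G$ with $y_i,y_j\in\HH_G$, the expectation of the left side of \eqref{aligned} is
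\[
\lesssim\sum_{l,l'\ge0}2^{-l-l'}\big(2^{l+l'}b_i^3pq\big)^\alpha\lesssim b_i^{3\alpha}(pq)^\alpha.
\]
It is enough to test \eqref{aligned} on dyadic $p,q$ with $\delta^3\lesssim q\le p\lesssim1$. By Markov's inequality, each triple being counted therefore has the following properties with probability at least $\frac12$: all $y_i$ lie in $\HH_G$; $C_0^{-1}\le Z\le C_0$; and \eqref{aligned} holds for all $p\ge q\gtrsim\delta^3$ with $K_i=Cb_i^{3\alpha}\log^2(1/\delta)$.

The measure of the triples being counted is thus at most $2\E\sum_\eta\nu(\Omega_\eta)$. Here $\eta$ runs over the dyadic numbers with $\delta^3\lesssim\eta\lesssim\min\{1,\delta/(b_0b_1b_2)\}$, and $\Omega_\eta$ is the set of planar triples satisfying the hypotheses of proposition \ref{planar} with these $K_i$. Apply that proposition with $L=\delta^{-\ep}$ and with $\ep/10$ in place of $\ep$. Up to logarithms, the second term in the bracket in \eqref{tri} is $\lesssim L\delta^{2\alpha}\|\mu\|$. By \eqref{detG}, the integrand in the first term is $\lesssim(1+Z^{-(2\alpha-\ep)})\min\{1,\delta/[y]\}^{2\alpha-\ep}$. Taking expectations gives \eqref{boot}.
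\end{proof}

It remains to remove the assumption on the support. This cannot be done by rescaling alone, because the loss $\delta^{-\ep}$ would then depend on the diameter.

\begin{proof}[Proof of theorem \ref{centered}]
Let $\mu\in\MM_3(\alpha)$ and $\ep>0$. It may be assumed that $\delta$ is small.

\emph{Step 1: if $\mu$ is carried by a set $S$ with $v_3(S)\le\delta^{-A}$, then $F_\mu(\delta)\lesssim_A\delta^{2\alpha-\ep}\|\mu\|$.} Enclose $S$ in a box with sides $\ell_1\ge\ell_2\ge\ell_3$ and $\ell_1\ell_2\ell_3=C\delta^{-A}$. Let $e_1,e_2$ be orthonormal vectors adapted to its subspaces, and let $W$ be their orthogonal complement. Put $Q:=\ell_1\ell_2\ell_3/\delta$, and define $\ell_i'$ by
\[
\ell_1'\ell_2'\ell_3'=\ell_1\ell_2\ell_3,\qquad\ell_i'/\ell_{i+1}'=\min\{\ell_i/\ell_{i+1},Q\}\quad(i=1,2).
\]
Let $D$ multiply $e_1$, $e_2$, and $W$ by $t_1$, $t_2$, and $t_3$, where $t_i:=\ell_i'/\ell_i$. Then $t_1\le t_2\le t_3$ and $t_1t_2t_3=1$. On the four orthogonal summands
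\[
e_1\wedge e_2\wedge W,\qquad e_1\wedge\Lambda^2W,\qquad e_2\wedge\Lambda^2W,\qquad\Lambda^3W
\]
of $\Lambda^3\HH$, the map $D$ acts by the factors $1$, $t_3/t_2$, $t_3/t_1$, and $t_3^2/(t_1t_2)$. These are at least $1$, so the image of $\mu$ under $D$ belongs to $\MM_3(\alpha)$.

For $y_i\in S$, the four components of $Dy_0\wedge Dy_1\wedge Dy_2$ are bounded by $CQ\delta$ times $1$, $\ell_3'/\ell_2'$, $\ell_3'/\ell_1'$, and $\ell_3'^2/(\ell_1'\ell_2')$, respectively. Whenever one of the factors above exceeds $1$, the corresponding ratio is at most $1/Q$. Hence $[Dy_0,Dy_1,Dy_2]\lesssim[y]+\delta$ on $S^3$.

Finally, $DS$ lies in a ball about the origin of radius $b=\delta^{-O_A(1)}$. Apply proposition \ref{bounded}, with a small $\ep'$, to $b^{-3\alpha}$ times the image of $\mu$ under $b^{-1}D$. This gives $F_\mu(\delta)\lesssim\delta^{2\alpha}(b^3/\delta)^{\ep'}\|\mu\|$, as required.

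\emph{Step 2: enlargements.} There is a constant $C_1$ with the following property. If $V\ge1/\delta$, $v_3(S)\le V$, and $\mu(S)\ge\delta^3$, then there is a closed set $S^*$ with $v_3(S^*)\le V^{C_1}$ which contains every Borel set $S'$ with $v_3(S')\le V$ and $\mu(S\cap S')\ge\delta^3$. In particular $S\subset S^*$.

To see this, for a linearly independent triple $u$ let
\[
B(u):=\{z:[z,u_i,u_j]\le[u]\text{ for all }i\ne j\}.
\]
Each $z\in B(u)$ equals $\sum t_iu_i+z^\perp$, where $|t_i|\le1$ and $|z^\perp|\le[u]/\max[u_i,u_j]$. Ordering $u$ greedily then places $B(u)$ in a box which shows that $v_3(B(u))\lesssim[u]$. Let $\beta:=\delta^{3/\alpha}/2$, and fix a triple $u$ in $S$ with $[u]\ge\beta$. For $S'$ as above there is a triple $u'$ in $S\cap S'$ with $[u']\ge\beta$. Then $S\cup S'\subset(V/[u'])B(u')$, so $v_3(S\cup S')\le CV^3\beta^{-2}$. Consequently $S'$ lies in $S^*:=CV^3\beta^{-2}[u]^{-1}B(u)$, and $v_3(S^*)\lesssim V^9\beta^{-8}$.

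\emph{Step 3: covering.} A greedily ordered triple with $[y]\le\delta$ lies in the box
\[
\{z:|z|\le|y_0|,\ \dist(z,\R y_0)\le\dist(y_1,\R y_0),\ [y_0,y_1,z]\le\delta\}.
\]
This box depends only on $y_0,y_1$ and has $v_3\lesssim\delta$. (Dependent pairs $y_0,y_1$ form a null set.) The triples whose box has measure less than $\delta$ contribute at most $6\delta$ to $F_\mu(\delta)$. Among the other boxes, choose a maximal family whose pairwise intersections have measure less than $\delta^3$. By inclusion-exclusion it has $N\le3/\delta$ members. Let $S_1,\dots,S_N$ be their enlargements. Then $v_3(S_l)\le\delta^{-C_1}$, and by maximality every remaining triple is contained in a single $S_l$.

\emph{Step 4: summation.} The overlaps of the $S_l$ are handled by the standard ball-growing argument. For $i=1,\dots,N$ in turn, a set containing $S_i$ will be removed from $\HH$, and the surviving triples with a vertex in that set will be counted. Let $\mu'$ be the restriction of $\mu$ to what is left before stage $i$. If $\mu'(S_i)<\delta^3$, remove $S_i$, at a cost of at most $3\delta^3$.

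Otherwise put $S^0:=S_i$ and $S^{j+1}:=(S^j)^*$, the enlargement being taken with $V=\delta^{-C_1^{j+1}}$. Since $\delta^3\le\mu'(S^j)\le1$, some $j\le3/\ep$ has $\mu'(S^{j+1})\le\delta^{-\ep}\mu'(S^j)$. Remove this $S^j$. The triples with a vertex in $S^j$ that lie in some $S_l$ with $\mu(S_l\cap S^j)<\delta^3$ have total measure at most $3N\delta^3$. Every other $S_l$ is contained in $S^{j+1}$. By step 1, the surviving triples in $S^{j+1}$ contribute
\[
\lesssim\delta^{2\alpha-\ep}\mu'(S^{j+1})\le\delta^{2\alpha-2\ep}\mu'(S^j).
\]
The removed masses add up to at most $1$. Therefore $F_\mu(\delta)\lesssim\delta^{2\alpha-2\ep}+N^2\delta^3+\delta\lesssim\delta^{2\alpha-2\ep}$. This proves the theorem for $n=3$, and lemma \ref{reduce} gives the general case.
\end{proof}

\section{The sublevel set estimate for $\alpha>1$}\label{large}
Throughout this section $s:=k\alpha>k$. Only the consequence $\mu(B(x,r))\lesssim r^s$ of \eqref{curved} is needed. It is used through the following observation. If $Z$ is a convex subset of an $l$-plane which contains an $l$-dimensional ball of radius about $h$, then the $O(h)$-neighborhood of $Z$ in $\HH$ is covered by $O(h^{-l}\operatorname{vol}_l Z)$ balls of radius $O(h)$.

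\begin{lemma}\label{pinned}
If $1\le n\le s$, $\|\mu\|\le1$, and $\mu(B(x,r))\le r^s$ for all balls, then $\mu^n\{[y_1,\dots,y_n]\le\delta\}\lesssim\delta^{s-n+1}$.
\end{lemma}
\begin{proof}
The case $n=1$ is immediate. In general, order the vectors greedily, let $\ell_j$ be the distance from $y_j$ to the span of its predecessors, and put $V:=[y_1,\dots,y_{n-1}]=\ell_1\cdots\ell_{n-1}$. Then $y_n$ lies in a box with sides $\ell_1,\dots,\ell_{n-1}$ and $h:=\min\{\ell_{n-1},\delta/V\}$. This box has measure $\lesssim Vh^{s-n+1}\le\delta^{s-n+1}V^{n-s}$. By the induction hypothesis, $\int V^{n-s}\,d\mu^{n-1}\lesssim1$.
\end{proof}

The range beyond $\Gamma_0$ comes from the $(k-1)$-plane transform $Xf(\pi):=\int_\pi f$ in $\R^d$, whose connection with determinants goes back to Drury \cite{drury}. Norms of $Xf$ are taken with respect to the invariant measure on affine $(k-1)$-planes. Two estimates will be used:
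\begin{equation}\label{plane}
\|Xf\|_2^2=C\int|\widehat f(\xi)|^2|\xi|^{1-k}\,d\xi,\qquad\|Xf\|_{d+1}\lesssim\|f\|_{(d+1)/k}\quad(2\le k\le d).
\end{equation}
The first is Plancherel's theorem, and the second is Christ's theorem \cite{christ84}. D\k{a}browski, Orponen, and Villa \cite{dov} obtained $L^p$ bounds for projections of Frostman measures by a related interpolation. Using Christ's estimate as the second endpoint makes the result scale invariant.

\begin{theorem}\label{frostman}
Let $\mu_0,\dots,\mu_k$ be measures on $\HH$ of mass at most $1$ with $\mu_i(B(x,r))\le(r/\rho_i)^s$, and let $\rho$ be the geometric mean of the $\rho_i$. For $0<\gamma<\Gamma$,
\[
(\mu_0\times\dots\times\mu_k)\{\det\le\delta\}\lesssim(\delta/\rho^k)^\gamma.
\]
\end{theorem}
\begin{proof}
Rescale so that $\rho=1$, and assume $\delta\le1$. Write $d:=m+1$, $c:=m-k+1$, and $j:=c+1=d-k+1$. Then $m<s\le d$ and
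\[
\Gamma=\min\left\{j,\frac{cs}{km-(k-1)s}\right\}.
\]

The first step is a Marstrand-type reduction to $\HH=\R^d$. Let $m<t<s$, and let $G:\HH\to\R^d$ be a Gaussian map. For every $y$,
\[
\E\int|Gy-Gz|^{-t}\,d\mu_i(z)=C\int|y-z|^{-t}\,d\mu_i(z)\lesssim\rho_i^{-t}.
\]
Restrict $\mu_i$ to the set of $y$ where the inner integral on the left is at most $C_0\rho_i^{-t}$. The image of this restriction under $G$ gives mass $\lesssim(r/\rho_i)^t$ to balls of radius $r$. If $C_0$ is large, then with probability at least $\frac12$ any given simplex has all of its vertices retained and satisfies $\det(Gy_0,\dots,Gy_k)\le C_0\det(y_0,\dots,y_k)$. Since $\Gamma$ is continuous in $s$ on $(m,m+1]$, it suffices to prove the theorem in $\R^d$.

Simplices with $\det=0$ form a null set, and by dyadic summation it suffices to treat $\delta/2<\det\le\delta$. Fix dyadic numbers $h_0,\dots,h_k$. Let $P$ be the measure of the set of such simplices in which the height of $y_i$ over the opposite face lies in $[h_i,2h_i)$ for every $i$. Let $h$ be the geometric mean of the $h_i$ and $h_*$ their minimum.

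The gradient of the barycentric coordinate $\lambda_l$ has length equal to the reciprocal of the $l$th height. These gradients sum to zero, so the two smallest heights are comparable. Also, the foot $y_i'$ of the altitude from $y_i$ satisfies
\begin{equation}\label{foot}
|\lambda_l(y_i')|\le2h_i/h_l\qquad(l\ne i).
\end{equation}

Fix all the vertices except $y_i$, and omit from \eqref{foot} one index $l\ne i$ with $h_l\approx h_*$. The remaining inequalities define a parallelepiped in the plane of the opposite face. It contains a ball of radius about $h_i$, and its volume is comparable to $\frac\delta{h_i}\cdot\frac{h_*}{h_i}\prod_{l\ne i}\frac{h_i}{h_l}$. Since $y_i$ lies within $2h_i$ of it,
\[
P\lesssim\rho_i^{-s}\,\delta h_i^{s-k}\,\frac{h_*}{h_i}\prod_{l\ne i}\frac{h_i}{h_l}.
\]
The geometric mean of these bounds over $i$ is
\begin{equation}\label{first}
P\lesssim\delta h^{s-k}\,(h_*/h).
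\end{equation}

For a second bound, let $\pi_0$ be the plane of $y_1,\dots,y_k$. Consider the graphs over $\pi_0$ of the affine maps $\sum_{l\ge1}\lambda_lu_l$, where the $u_l$ are normal to $\pi_0$ and $|u_l|\le h_l$. These graphs have bounded slope, so they form a set of planes of measure comparable to $(\delta/h_0)^{-j}\prod_{l\ge1}h_l^j$. By \eqref{foot}, each of them passes within $O(h_i)$ of $y_i$ for every $i$, including $i=0$. Let $\varphi\ge0$ be a Schwartz function which is positive on a large ball and has compactly supported Fourier transform, and put $\varphi_a:=a^{-d}\varphi(\cdot/a)$. Fubini's theorem and H\"older's inequality give
\begin{equation}\label{drury}
P\lesssim\delta^j\int\prod_{i=0}^kh_i^{-j}\mu_i\{\dist(\cdot,\pi)\le Ch_i\}\,d\pi\lesssim\delta^j\prod_{i=0}^k\|X(\mu_i*\varphi_{h_i})\|_{k+1}.
\end{equation}

Let $f$ be the Littlewood--Paley piece of $\mu_i$ at frequency $1/a$, and put $w:=\min\{1,a/\rho_i\}^s$. Then $\|f\|_1\lesssim1$ and $\|f\|_\infty\lesssim a^{-d}w$. By \eqref{plane},
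\[
\|Xf\|_2^2\lesssim a^{-j}w,\qquad\|Xf\|_{d+1}^{d+1}\lesssim(a^{-d}w)^j.
\]
H\"older's inequality with weights $c/m$ and $(k-1)/m$ yields
\[
\|Xf\|_{k+1}^{k+1}\lesssim a^{-kj}w^{(kj-1)/m}\le\rho_i^{-kj}(\rho_i/a)^\beta
\]
whenever $\max\{\beta_0,0\}<\beta\le1$, where $\beta_0:=kj-s(kj-1)/m<1$. Convolution with $\varphi_{h_i}$ is bounded for the norm $\|X\cdot\|_{k+1}$ by Minkowski's inequality, and it annihilates all pieces except those with $a\gtrsim h_i$. Summing over these and using $\prod\rho_i=1$ in \eqref{drury} gives
\begin{equation}\label{second}
P\lesssim\delta^jh^{-\beta}.
\end{equation}

For given dyadic sizes of $h$ and of $h/h_*\approx2^l$, there are $O((1+l)^k)$ choices of $(h_0,\dots,h_k)$. Sum the minimum of \eqref{first} and \eqref{second}, first over $h$ and then over $l$. With $\tau:=(s-k)/(s-k+\beta)\in(0,1)$, the result is
\[
\lesssim\sum_{l\ge0}(1+l)^k2^{-l(1-\tau)}\delta^{1+c\tau}\lesssim\delta^{1+c\tau}.
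\]
Finally, $s-k+\beta_0=c(km-(k-1)s)/m>0$, so that
\[
1+\frac{c(s-k)}{s-k+\beta_0}=\frac{cs}{km-(k-1)s}.
\]
Hence $1+c\tau\to\Gamma$ as $\beta$ decreases to $\max\{\beta_0,0\}$.
\end{proof}

\section{The proof of equivalence}\label{equiv}
The passage from one measure to several is by the dilation argument of \cite{G}.

\begin{corollary}\label{several}
Let $\mu_1,\dots,\mu_n$ be probability measures with $\mu_i(S)\le K_iv_n(S)^\alpha$ when $\alpha\le1$, or with $\mu_i(B(x,r))\le K_ir^{n\alpha}$ when $\alpha>1$. Then
\[
(\mu_1\times\dots\times\mu_n)\{[y_1,\dots,y_n]\le\delta\}\lesssim\Big(\delta\prod_{i=1}^nK_i^{1/(n\alpha)}\Big)^\gamma
\]
for $0<\gamma<\Gamma_0$, where $\Gamma_0$ is computed with $k=n\ge2$.
\end{corollary}
\begin{proof}
Dilate $\mu_i$ by the factor $K_i^{1/(n\alpha)}$, which makes its constant equal to $1$, and let $\mu$ be the average of the dilated measures. Their product is at most $n^n\mu^n$. Now apply lemma \ref{reduce}, theorem \ref{centered}, or lemma \ref{pinned}.
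\end{proof}

\begin{proof}[Proof of theorem \ref{main}]
Condition 3 implies condition 2 because $\vartheta<\gamma/(k+1)$. Condition 2 implies condition 1 by \cite[Theorem 1]{G}. So assume condition 1. Constants may now depend on $C_\alpha$. A box lies in an ellipsoid of comparable content, so $\mu(S)\lesssim v_k(S-y)^\alpha$ for all Borel sets $S$ and all $y\in\HH$.

Given sets $E_i$ of finite positive measure, let $\mu_i$ be the normalized restriction of $\mu$ to $E_i$. The claim is that
\begin{equation}\label{rwt}
\int\det(y_0,\dots,y_k)^{-\gamma}\,d\mu_0\cdots d\mu_k\lesssim\prod_{i=0}^k\mu(E_i)^{-\gamma b_i/\alpha}
\end{equation}
holds in each of the following cases:
\begin{enumerate}
\item[(A)] $\gamma<\Gamma_0$, $\sum b_i=1$, and $b_i\le1/k$ for all $i$.
\item[(B)] $\gamma<\Gamma$ and $b_i=1/(k+1)$ for all $i$.
\end{enumerate}
In each case it suffices to show that $\{\det<\delta\}$ has measure $\lesssim(\delta\prod\mu(E_i)^{-b_i/\alpha})^\gamma$ throughout the stated open range of $\gamma$. This bound with a slightly larger $\gamma$, together with the trivial bound $1$, gives \eqref{rwt}.

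For (A), fix $y_0$, translate it to the origin, and apply corollary \ref{several} with $n=k$ and $K_i=C/\mu(E_i)$. This gives $b=(0,\frac1k,\dots,\frac1k)$. Symmetry and geometric means give the rest of (A).

For $\alpha>1$, (B) is theorem \ref{frostman}. For $\alpha\le1$ and $k\ge3$, it is contained in (A). For $\alpha\le1$ and $k=2$, embed $\HH$ in $\R\oplus\HH$ by $\iota(y):=M^{-1/3}(M,y)$. Then
\[
[\iota y_0,\iota y_1,\iota y_2]^2=\det(y_0,y_1,y_2)^2+M^{-2}[y_0,y_1,y_2]^2.
\]
The images of the $\mu_i$ therefore satisfy the hypothesis of corollary \ref{several} with $n=3$ and $K_i=C/\mu(E_i)$, uniformly in $M$. Letting $M\to\infty$ and using Fatou's lemma proves (B).

Now suppose $\Gamma_0\le\gamma<\Gamma$. Write $\gamma=(1-t)\gamma_0+t\gamma_1$ with $\gamma_0<\Gamma_0$ and $\gamma<\gamma_1<\Gamma$. H\"older's inequality between (A) and (B) shows that \eqref{multi} holds for characteristic functions whenever \eqref{scaling} holds and
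\[
\frac\alpha{p_i'}\le\frac{(1-t)\gamma_0}k+\frac{t\gamma_1}{k+1}=\frac1k\Big(\gamma-\frac{t\gamma_1}{k+1}\Big)\quad\text{for all }i.
\]
As $\gamma_0\to\Gamma_0$ and $\gamma_1\to\Gamma$, the right side tends to $(\gamma-\vartheta)/k$. Together with (A), this proves condition 3 for characteristic functions.

The last step is Christ's multilinear interpolation argument \cite{christ85}. The exponents in condition 3 form a relatively open subset of the hyperplane \eqref{scaling}, and they satisfy $1<p_i<\infty$. Using decreasing rearrangements, write $|f_i|\le\sum_{n\in\mathbb Z}a_{i,n}2^{-n/p_i}\chi_{E_{i,n}}$ with $\mu(E_{i,n})\le2^n$ and $\|a_{i,\cdot}\|_{\ell^{p_i}}\lesssim\|f_i\|_{p_i}$. The estimates for characteristic functions at nearby exponents bound the left side of \eqref{multi} by
\[
C\sum_{n_0,\dots,n_k}2^{-\ep\max|n_i-n_l|}\prod_{i=0}^ka_{i,n_i}
\]
for some $\ep>0$. Since $\sum1/p_i=k+1-\gamma/\alpha\ge1$, H\"older's inequality completes the proof.
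\end{proof}

\section{Sharpness and connections to other work}\label{examples}
For $0<\theta\le1$, let $\nu_\theta$ be an Ahlfors $\theta$-regular probability measure on $[0,1]$, with $\nu_1$ equal to Lebesgue measure. If a finite measure satisfies $\mu^{k+1}\{\det\le\delta\}\gtrsim\delta^{\gamma_0}$ for small $\delta$, then the left side of \eqref{multi} is infinite for $f_i=1$ and all $\gamma\ge\gamma_0$.

\begin{proof}[Proof of theorem \ref{sharp}]
\emph{Case 1.} Lebesgue measure on $[0,1]^k$ is $k$-curved with every exponent $\alpha\le1$, and it satisfies the above with $\gamma_0=1$. Next let $\mu=\nu_\alpha^k$. By completing squares, an ellipsoid $B\subset\R^k$ lies in a set of the form
\[
\{x:|x_l-A_l(x_1,\dots,x_{l-1})|\le r_l,\ l=1,\dots,k\},
\]
with $A_l$ affine and $r_1\cdots r_k=|B|_k$. So $\mu$ is $k$-curved with exponent $\alpha$ by Fubini's theorem. With probability $\gtrsim\delta^{k\alpha}$, the first coordinates of all $k+1$ points lie within $\delta$ of one another, and then $\det\lesssim\delta$. This gives $\gamma_0=k\alpha$.

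\emph{Case 2.} Let $s=k\alpha$, $\theta:=s-m$, and $c:=m-k+1$. A measure with $\mu(B(x,r))\lesssim r^s$ is $k$-curved with exponent $\alpha$. Indeed, an ellipsoid with semi-axes $\ell_1\ge\ell_2\ge\cdots$ has measure $\lesssim\ell_1\cdots\ell_{k-1}\ell_k^{s-k+1}\le(\ell_1\cdots\ell_k)^\alpha$. Lebesgue measure on $[0,1]^{m+1}$ is such a measure, and it gives $\gamma_0=c+1$.

Another is $\mu=\nu_1^m\times\nu_\theta$. Let $E=[0,1]^m\times I$, where $I$ is an interval of length $w$ with $\nu_\theta(I)\approx w^\theta$. Consider the simplices in $E$ whose projection to $\R^m$ has $k$ vertices in uniformly general position and the last vertex within $w$ of their convex hull. They make up a fraction $\gtrsim w^c$ of $E^{k+1}$, and they have $\det\lesssim w$. Testing \eqref{multi} on $f_i=\chi_E$ gives $w^{c-\gamma}\lesssim w^{-\theta\gamma/\alpha}$. Letting $w\to0$ forces $\gamma\le c\alpha/(\alpha-\theta)=c\alpha/(m-(k-1)\alpha)$.

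\emph{Case 3.} Let $\Phi:\R^2\to\R^9$ list the monomials in $(t,u)$ of degrees $1$, $2$, and $3$. Let $\mu$ be the image under $\Phi$ of Lebesgue measure on $[0,1]^2$. Then $D:=\det(\Phi(x_0),\dots,\Phi(x_9))$ is the modulus of the $10\times10$ determinant of all monomials of degree at most $3$, evaluated at the $x_i$. An affine map of the plane with Jacobian $J$ multiplies $D$ by $|J|^{10}$. So $D\lesssim w^{10}$ when the ten points lie within $w$ of a common line. This event has probability $\gtrsim w^8$, which gives $\gamma_0=\frac45$.

To check curvature, let $B$ be an ellipsoid and $E:=[0,1]^2\cap\Phi^{-1}(B)$, so that $D\lesssim|B|_9$ on $E^{10}$. Suppose the vertical slices of $E$ have length at least $w$ for all $t$ in a set of measure $l>0$. Choose $t_0,\dots,t_3$ in that set, mutually $\gtrsim l$ apart. On the line $t=t_i$, choose $4-i$ points of $E$, mutually $\gtrsim w$ apart. In the basis $u^n\prod_{i'<i}(t-t_{i'})$, $i+n\le3$, the matrix is block triangular, and its diagonal blocks are multiples of Vandermonde matrices. This gives $D\gtrsim(wl)^{10}$. Hence $l\lesssim\min\{1,|B|_9^{1/10}/w\}$, and integrating in $w$ yields
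\[
\mu(B)\lesssim|B|_9^{1/10}\log(2+1/|B|_9).
\]
Thus $\mu$ is $9$-curved with every exponent $\alpha<\frac1{10}$.
\end{proof}

The last example suggests why the remaining range is delicate. In the product example of case 1, the thin sets of extremal measure that were used are essentially disjoint. On the cubic Veronese surface they are the neighborhoods of lines, and a whole pencil of them passes through each point. The curvature of such polynomial surfaces is studied in general in \cite{G2}. Over the complex numbers, the integrability threshold of determinants like $D$ is the quantity that defines Berman's Gibbs stability; see \cite{fujita,abs}. Any formula for the optimal range when $k\ge3$ and $\alpha<\frac12$ will have to take these algebraic examples into account.

\end{document}
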